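# A short proof of the uniform boundedness principle for plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński, Martel and Ransford proved that a family of continuous plurisubharmonic functions that is separately locally bounded above is locally bounded above. We give a short elementary proof, by applying the maximum principle on one curve $f(s)+g(t)=1$. The proof does not use continuity, so it also answers a question of those authors. The same method gives the stronger form of their theorem, in which one hypothesis is assumed only on a non-pluripolar set.

## 1. Introduction

Let $D\subset\mathbb C^N$ and $G\subset\mathbb C^M$ be domains, where $N,M\ge1$. We abbreviate "plurisubharmonic" to "psh".

**Theorem 1.** *Let $\mathcal U$ be a family of psh functions on $D\times G$, not necessarily continuous. Suppose that*

(i) *$\mathcal U$ is locally uniformly bounded above on $D\times\{w\}$, for each $w\in G$;*

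(ii) *$\mathcal U$ is locally uniformly bounded above on $\{z\}\times G$, for each $z\in D$.*

*Then $\mathcal U$ is locally uniformly bounded above on $D\times G$.*

**Theorem 2.** *The conclusion still holds if (i) is assumed only for almost every $w\in G$, and (ii) only for $z$ in a non-pluripolar set $F\subset D$.*

### Previous results

For continuous functions, Theorem 1 is the main theorem of Kosiński, Martel and Ransford [7, Theorem 1.1]. Their proof, the only one I know of, rests on two substantial theorems of several complex variables. They use the equality of psh hulls and polynomial hulls to replace the functions by polynomials. From these they build, inductively, a series whose sum is separately holomorphic but discontinuous. This contradicts Hartogs' theorem on separate holomorphy [1].

Using Terada's extension of Hartogs' theorem [10], they also prove Theorem 2 for continuous functions, with (i) assumed for every $w$ [7, Theorem 3.1]. They ask whether continuity can be dropped from their main theorem [7, Question 4.2].

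More recently, Kalantar [5] used the plurifine topology to show that a family of psh functions that is pointwise bounded above is locally bounded above off a closed nowhere dense set. That result needs no continuity, but it leaves an exceptional set.

### What is new

The proof of Theorem 1 below uses no hulls, no theorem or lemma of Hartogs, no Baire category argument and no inductive construction. It needs only Fubini's theorem, the convergence theorems for integrals, Weierstrass approximation on the circle, and elementary function theory in one variable. The only property of psh functions used beyond upper semicontinuity is that they are subharmonic along holomorphic discs [2, Theorem 2.6.4].

The statements are also stronger than those of [7]. Theorem 1 answers [7, Question 4.2] affirmatively, so [7, Theorem 4.3], which was conditional on that answer, becomes unconditional.

Section 2 is the complete proof of Theorem 1. Section 3 is needed only for Theorem 2.

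### Sources of the ideas

Both lemmas in Section 2 are standard. The second is a special case of the maximum principle on analytic sets. We prove them anyway. The choice of curve is suggested by the condition "the sum of two harmonic measures is less than 1" in the cross theorems for separately holomorphic functions [3, 8]. Step 2 of Section 3 is a variant of the subharmonicity of fibrewise maxima, due to Hartogs, Oka and Słodkowski (see [9]), and it is proved here directly.

### Notation

We write $\mathbb D$ for the open unit disc, $\mathbb T$ for the unit circle, and $m$ for arc length on $\mathbb T$, normalized so that $m(\mathbb T)=1$. Open balls are denoted by $\mathbb B(z,r)$, and the Lebesgue measure of a set $A$ by $|A|$. The constant $-\infty$ counts as (pluri)subharmonic.

## 2. Proof of Theorem 1

**Lemma A.** *Let $\varphi:\mathbb T\to\mathbb R$ be bounded and upper semicontinuous, and let $c\in\mathbb C$ satisfy $\operatorname{Re}c>\int\varphi\,dm$. Then there is a nonconstant polynomial $f$ with $f(0)=c$ and $\operatorname{Re}f>\varphi$ on $\mathbb T$.*

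*Proof.* The function $\varphi$ is a decreasing limit of continuous functions. So, by Weierstrass' theorem, there is a nonconstant real trigonometric polynomial $h>\varphi$ with $\int h\,dm<\operatorname{Re}c$. Write $h=\operatorname{Re}P$ on $\mathbb T$, with $P$ a polynomial. Then $\operatorname{Re}P(0)=\int h\,dm$, so $f=P-P(0)+c$ works. ∎

**Lemma B.** *Let $f,g$ be nonconstant polynomials, let $c\in\mathbb C$, and suppose that*
$$V=\{(s,t)\in\overline{\mathbb D}^2: f(s)+g(t)=c\}$$
*is nonempty. If $u$ is psh near $\overline{\mathbb D}^2$, then $u|_V$ attains its maximum at a point with $|s|=1$ or $|t|=1$.*

*Proof.* The maximum points of $u|_V$ form a nonempty compact set. Choose one, $(s_0,t_0)$, with $|s_0|$ as large as possible, and suppose that it lies in $\mathbb D^2$. Locally we can write
$$f(s)-f(s_0)=\sigma(s)^p,\qquad g(t_0)-g(t)=\tau(t)^q,$$
where $p,q\ge1$ and $\sigma,\tau$ are conformal maps vanishing at $s_0,t_0$ respectively. Then $\gamma(\lambda)=(\sigma^{-1}(\lambda^q),\tau^{-1}(\lambda^p))$ maps a small disc about $0$ into $V$. The subharmonic function $u\circ\gamma$ has a maximum at $0$, so it is constant, and every $\gamma(\lambda)$ is a maximum point. But the values $\sigma^{-1}(\lambda^q)$ fill a neighbourhood of $s_0$. This contradicts the choice of $s_0$. ∎

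**Proof of Theorem 1.** Suppose that the conclusion fails. Then there are $u_n\in\mathcal U$ and points $(z_n,w_n)$, converging in $D\times G$, with $u_n(z_n,w_n)\ge n$. Discarding finitely many $n$, choose $r>0$ and closed balls $K\subset D$ and $L\subset G$ such that $\mathbb B(z_n,r)\subset K$ and $\mathbb B(w_n,r)\subset L$ for all $n$.

*Step 1: the set where $u_n\ge n$ has small projections.* By upper semicontinuity, the set
$$X_n=\{(z,w)\in K\times L: u_n(z,w)\ge n\}$$
is compact. Hence so are its projections $A_n\subset K$ and $B_n\subset L$. By (ii), each $z$ lies in only finitely many $A_n$. By (i), each $w$ lies in only finitely many $B_n$. Dominated convergence gives $|A_n|\to0$ and $|B_n|\to0$.

*Step 2: two circles that mostly avoid the projections.* By Fubini's theorem and the invariance of Lebesgue measure under $x\mapsto sx$ for $s\in\mathbb T$,
$$\int_{\mathbb B(0,r)} m\{s\in\mathbb T: z_n+sx\in A_n\}\,dx=|A_n\cap\mathbb B(z_n,r)|\longrightarrow0. \tag{1}$$
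The same holds for $w_n$ and $B_n$. So we can fix $n$, and vectors $x\in\mathbb C^N$ and $y\in\mathbb C^M$ of norm less than $r$, such that the compact sets
$$S=\{s\in\mathbb T:z_n+sx\in A_n\},\qquad T=\{t\in\mathbb T:w_n+ty\in B_n\}$$
both have measure less than $\frac12$.

*Step 3: the maximum principle.* Lemma A gives nonconstant polynomials $f,g$ with
$$f(0)=g(0)=\tfrac12,\qquad \operatorname{Re}f>\mathbf 1_S\ \text{ and }\ \operatorname{Re}g>\mathbf 1_T\ \text{ on }\mathbb T.$$
Being harmonic, $\operatorname{Re}f$ and $\operatorname{Re}g$ are positive on all of $\overline{\mathbb D}$.

The curve $f(s)+g(t)=1$ passes through $(0,0)$, where the psh function $u_n(z_n+sx,\,w_n+ty)$ is at least $n$. By Lemma B, the curve contains a point $(s,t)\in\overline{\mathbb D}^2$, with $|s|=1$ or $|t|=1$, such that
$$(z_n+sx,\;w_n+ty)\in X_n.$$
If $|s|=1$ then $s\in S$, and if $|t|=1$ then $t\in T$. In either case $\operatorname{Re}f(s)+\operatorname{Re}g(t)>1$, which contradicts $f(s)+g(t)=1$. ∎

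## 3. Proof of Theorem 2

Recall that $F$ is *pluripolar* if each point of $F$ has a connected open neighbourhood $\Omega$ carrying a psh function $v\not\equiv-\infty$ with $v=-\infty$ on $F\cap\Omega$ (see [6]). In [7] the definition is stated with $\Omega=\mathbb C^N$. The two definitions agree by Josefson's theorem [4], which plays no other role here.

Suppose that the conclusion fails, and take $u_n,z_n,w_n,r,K,L$ as in Section 2. We show that $F$ is pluripolar.

Fix a point of $F$. Since $D$ is connected, some domain $\Omega\Subset D$ contains both this point and $K$. Replace $K$ by $\overline\Omega$, and define $X_n,A_n,B_n$ as before. Each $z\in F$ lies in only finitely many $A_n$. Almost every $w$ lies in only finitely many $B_n$, so we still have $|B_n|\to0$.

*Step 1: auxiliary functions.* By (1), applied to $w_n$ and $B_n$, there are vectors $y_n$ of norm less than $r$, and numbers $\varepsilon_n\to0$, such that
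$$T_n=\{t\in\mathbb T:w_n+ty_n\in B_n\}$$
satisfies $m(T_n)<\varepsilon_n$. Lemma A gives nonconstant polynomials $g_n$ with $g_n(0)=\varepsilon_n$ and $\operatorname{Re}g_n>\mathbf 1_{T_n}$ on $\mathbb T$. In particular, $\operatorname{Re}g_n>0$ on $\overline{\mathbb D}$. For $z\in\Omega$, put
$$v_n(z)=\max\Big(\{-1\}\cup\big\{-\operatorname{Re}g_n(t):\ t\in\overline{\mathbb D},\ (z,w_n+ty_n)\in X_n\big\}\Big).$$
Since $X_n$ is compact, the maximum is attained and $v_n$ is upper semicontinuous. Moreover,
$$-1\le v_n\le0,\qquad v_n(z_n)\ge-\varepsilon_n,\qquad v_n=-1\ \text{ on }\Omega\setminus A_n. \tag{2}$$

*Step 2: each $v_n$ is psh.* If not, there is a disc $\{a+sx:|s|\le1\}\subset\Omega$ with
$$v_n(a)>\int_{\mathbb T}v_n(a+sx)\,dm(s).$$
Then $v_n(a)>-1$, so $v_n(a)=-\operatorname{Re}g_n(t_0)$ for some $t_0\in\overline{\mathbb D}$ with $(a,w_n+t_0y_n)\in X_n$. Lemma A gives a nonconstant polynomial $f$ with
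$$f(0)=-g_n(t_0),\qquad \operatorname{Re}f(s)>v_n(a+sx)\quad(s\in\mathbb T).$$
In particular, $\operatorname{Re}f>-1$ on $\overline{\mathbb D}$.

The curve $f(s)+g_n(t)=0$ passes through $(0,t_0)$. By Lemma B, applied to $u_n(a+sx,\,w_n+ty_n)$, it contains a point $(s,t)\in\overline{\mathbb D}^2$, with $|s|=1$ or $|t|=1$, such that $(a+sx,\,w_n+ty_n)\in X_n$.

- If $|s|=1$, then $\operatorname{Re}f(s)>v_n(a+sx)\ge-\operatorname{Re}g_n(t)$.
- If $|t|=1$, then $t\in T_n$, so $\operatorname{Re}f(s)>-1>-\operatorname{Re}g_n(t)$.

Both cases contradict $f(s)+g_n(t)=0$.

*Step 3: summation.* Let $W$ be the ball of radius $r/2$ about $\lim z_n$. Choose an infinite set $J$ of indices such that $\sum_{n\in J}\varepsilon_n<\infty$ and $W\subset\mathbb B(z_n,r)$ for all $n\in J$. The function
$$v=\sum_{n\in J}v_n$$
is a decreasing limit of psh functions, so it is psh on $\Omega$. By the last part of (2), $v=-\infty$ on $F\cap\Omega$. On the other hand, (2) and the sub-mean inequality give
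$$\int_W v_n\ \ge\int_{\mathbb B(z_n,r)}v_n\ \ge\ -\varepsilon_n\,|\mathbb B(0,r)|\qquad(n\in J).$$
By monotone convergence, $\int_Wv>-\infty$, so $v\not\equiv-\infty$.

Since the chosen point of $F$ was arbitrary, $F$ is pluripolar, contrary to the hypothesis. ∎

## References

1. F. Hartogs, *Zur Theorie der analytischen Funktionen mehrerer unabhängiger Veränderlichen, insbesondere über die Darstellung derselben durch Reihen, welche nach Potenzen einer Veränderlichen fortschreiten*, Math. Ann. 62 (1906), 1–88.
2. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
3. M. Jarnicki and P. Pflug, *Separately Analytic Functions*, European Mathematical Society, 2011.
4. B. Josefson, *On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\mathbb C^n$*, Ark. Mat. 16 (1978), 109–115.
5. M. Kalantar, *Families of (pluri)subharmonic functions and separate subharmonicity*, arXiv:2611.16348 (2026).
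6. M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.
7. Ł. Kosiński, É. Martel and T. Ransford, *A uniform boundedness principle in pluripotential theory*, Ark. Mat. 56 (2018), 101–109. Numbering follows arXiv:1708.02213.
8. P. Pflug and V.-A. Nguyên, *Boundary cross theorem in dimension 1*, arXiv:math/0503326.
9. Z. Słodkowski, *Analytic set-valued functions and spectra*, Math. Ann. 256 (1981), 363–386.
10. T. Terada, *Sur une certaine condition sous laquelle une fonction de plusieurs variables complexes est holomorphe*, Publ. Res. Inst. Math. Sci. 2 (1967), 383–396.
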